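\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{re}[tm]{Remark}
\newtheorem{exm}[tm]{Example}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\FC}{\mathcal{FC}_b^\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Strong uniqueness of Dirichlet operators for Gibbs measures
on a path space with measurable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
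\maketitle

\noindent{\bf Abstract}:
We consider the infinite volume Gibbs measure on $C(\R,\R^d)$ of a potential $U$
which is Borel, locally bounded and bounded below, and which has a ground state
$\Omega$. We prove that if the Dirichlet operator maps smooth cylinder functions
into $L^r$ for some $r>1$, then it is $L^p$-unique for all $1\le p<r$. For $d=1$
the same holds for $p=r$, so that for $1<p<\infty$ the operator is $L^p$-unique
whenever it is defined in $L^p$. In particular, for $d=1$ it is essentially
self-adjoint if and only if $U\Omega\in L^2(\R)$. No convexity, continuity or
pointwise growth condition is imposed on $U$, and the drift may be a distribution.
This removes all three hypotheses of the $L^p$-uniqueness theorem of Albeverio,
Kawabi and R\"ockner. Uniqueness for the martingale problem follows.

\medskip
\noindent{\bf Mathematics Subject Classifications (2020):} 47D07, 60H15, 31C25, 81S20

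\noindent{\bf Keywords:} Dirichlet operator, Gibbs measure, $L^p$-uniqueness,
essential self-adjointness, stochastic quantization, distributional drift.

\section{Introduction}
A Euclidean field with $d$ components over a one-dimensional space-time is described
by a Gibbs measure $\mu$ on $C(\R,\R^d)$, formally proportional to
\[
\exp\Big\{-\int_\R\Big(\frac12|w'(x)|^2+U(w(x))\Big)dx\Big\}\prod_{x\in\R}dw(x).
\]
Its stochastic quantization is the equation
\begin{equation}\label{spde}
dX_t(x)=\tfrac12\{\Delta_xX_t(x)-\nabla U(X_t(x))\}\,dt+d\mathcal W_t(x),\qquad x\in\R,
\end{equation}
driven by space-time white noise. On smooth cylinder functions the generator of
(\ref{spde}) is the Dirichlet operator $\cL_0$ of $\mu$. One calls $\cL_0$
$L^p$-unique if exactly one $C_0$-semigroup on $L^p(\mu)$ has a generator extending
it. For $p=2$ this means essential self-adjointness. See Eberle \cite{Eb} and
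Liskevich--R\"ockner \cite{LR} for the general theory.

Kawabi--R\"ockner \cite{KR} proved essential self-adjointness for $P(\phi)_1$-fields.
Albeverio--Kawabi--R\"ockner \cite[Theorem 2.7]{AKR} proved $L^p$-uniqueness for all
$p\ge1$ under three hypotheses: $U$ is convex up to a quadratic function;
$U(z)\ge K|z|^\alpha$ for large $|z|$, with $K,\alpha>0$; and
$|\nabla U(z)|\le K'\exp(K'|z|^\beta)$ with $\beta<1+\alpha/2$. To our knowledge this
is still the strongest result for the model. Its proof rests on the first hypothesis,
which gives a global Lipschitz bound for the resolvent. That hypothesis excludes every
discontinuous potential, and even the polynomial $|z|^2+z_1^2z_2^2$. The recent core
theorem of Bignamini--De Vecchi--Villanueva Mariz \cite{BDV} also assumes that $U''$ is
bounded below. Other progress concerns particular interactions in two space-time
dimensions, see Da Prato--Debussche \cite{DD},
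Albeverio--Kawabi--Mihalache--R\"ockner \cite{AKMR} and, for $\Phi^4$ on the whole
plane, Nagoji \cite{Na}. Scalar equations with a distributional drift were studied in
\cite{BZ,ABLM,BM}. Those papers deal with existence and uniqueness of solutions, rather
than with a core for the generator.

Our first objective is to show that none of the three hypotheses is needed. The question
of $L^p$-uniqueness presupposes that $\cL_0$ maps cylinder functions into $L^p(\mu)$. We
prove that for $d=1$ and $1<p<\infty$ this is also sufficient, and that for general $d$
it suffices that $\cL_0$ map them into $L^r(\mu)$ for some $r>p$. The potential is only
assumed to be Borel, locally bounded and bounded below, and to have a ground state
$\Omega$.

Our second objective is to express this condition through $U$. We show that
$\int|U|^r\Omega^2dz<\infty$ is sufficient for $r\ge2$, and necessary for $r=2$. We also
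show that, for $p\ge2$ and every $d$, the condition $\int|\nabla U|^p\Omega^2dz<\infty$
alone implies $L^p$-uniqueness. The case $p=r$ for general rough potentials with $d\ge2$
remains open (Remark \ref{open}). We do not treat pathwise uniqueness for (\ref{spde}).

The paper is arranged as follows. Section 2 contains the framework and the results, and
Section 3 proves the uniqueness theorem. We take a function $h$ annihilating the range of
$1-\cL_0$ and restrict its equation to $[-T,T]$. This creates a boundary term, which
turns out to be the integrand of the spatial martingale $\E[h\,|\,w|_{[-T,T]}]$. It is
therefore small along a sequence $T\to\infty$. It remains to solve the finite volume
resolvent equation approximately, with a bound on the gradient at the two endpoints only,
uniformly in $T$. Such a bound is local and needs no convexity. Section 4 proves the
explicit criteria.

Several ideas are borrowed. The use of a small boundary flux in low dimension goes back
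to Holley--Stroock \cite{HS}. We define the drift by forward and backward integrals, as in
Lyons--Zheng \cite{LZ} and F\"ollmer--Protter--Shiryaev \cite{FPS}. The gradient bound
starts from a localized formula of Bismut--Elworthy--Li type \cite{EL}. Large fields are
removed by a killing potential, through a version of the separation estimate for
Schr\"odinger operators (see Okazawa \cite{Ok}). Section 4 uses Bernstein's method.

\section{Framework and Results}
We impose the following conditions on $U:\R^d\to\R$.

\medskip
\noindent{\bf (A1)}\quad $U$ is Borel, locally bounded and bounded below.

\noindent{\bf (A2)}\quad The bottom of the spectrum of $-\frac12\Delta+U$ on $L^2(\R^d)$
is an eigenvalue.

\medskip
Condition (A2) holds, for example, if $U(z)\to\infty$ as $|z|\to\infty$. Adding a constant
to $U$, we take the eigenvalue to be $0$. Let $\Omega$ be the normalized ground state. It
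is strictly positive and belongs to $W^{2,m}_{\rm loc}$ for all $m<\infty$. We set
\[
\mu_0=\Omega^2dz,\qquad S=\log\Omega,\qquad a=\nabla S,\qquad A=\nabla^2S .
\]
Then $a$ is continuous and
\begin{equation}\label{ric}
2U={\rm tr}\,A+|a|^2 .
\end{equation}
For $I=[x_0,x_1]$ let $\mathfrak m_I$ be Wiener measure on $C(I,\R^d)$ with Lebesgue
measure as initial distribution. The Gibbs measure $\mu$ is the probability measure on
$C(\R,\R^d)$ with marginals
\begin{equation}\label{gibbs}
\mu_I(dw)=\Omega(w(x_0))\,\Omega(w(x_1))\exp\Big(-\int_IU(w(x))dx\Big)\mathfrak m_I(dw).
\end{equation}
It is the law of the stationary reversible diffusion $dw=a(w)dx+dB$, whose one-point
distribution is $\mu_0$ (see Simon \cite{Si}). We write $\E$ for expectation under $\mu$
and $\|\cdot\|_m$ for the norm of $L^m(\mu)$.

In the following examples $U\in L^r(\mu_0)$ for all $r<\infty$, by Theorem \ref{crit} below.

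\begin{exm}[Semiconvex interactions]\label{ex1}
The potentials of {\rm\cite{AKR}}, among them the polynomial, exponential and
trigonometric models treated there. They are locally Lipschitz, and
$\nabla U\in L^p(\mu_0)$ for all $p$ by the proof of {\rm\cite[Proposition 2.6]{AKR}}.
\end{exm}
\begin{exm}[Non-semiconvex and discontinuous interactions]
Any locally bounded Borel function with $c|z|^\alpha\le U(z)\le C|z|^\beta$ for large
$|z|$, where $c,\alpha>0$. This includes $|z|^2+z_1^2z_2^2$, and $|z|^2+\one_K(z)$ for an
arbitrary Borel set $K$. For $d=1$ and $K=(0,\infty)$ the drift contains a Dirac mass.
\end{exm}
\begin{exm}[Rapid growth]\label{ex3}
Any Borel function comparable to $\exp(\exp|z|^2)$.
\end{exm}

Let $\la\cdot,\cdot\ra$ be the $L^2(dx)$ pairing. The space $\FC$ consists of the functions
\[
F(w)=f(\la w,\vp_1\ra,\dots,\la w,\vp_n\ra),\qquad f\in C_b^\infty(\R^n),\quad
\vp_i\in C_0^\infty(\R,\R^d).
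\]
We put $DF=\sum_i\partial_if\,\vp_i$, $\partial_\vp F=\la DF,\vp\ra$ and
$\cE(F,G)=\frac12\E\la DF,DG\ra$. We say that {\it $\cL_0$ is defined in $L^r(\mu)$} if
for every $F\in\FC$ there is $\cL_0F\in L^r(\mu)$ such that
\[
\cE(F,G)=-\E[G\,\cL_0F],\qquad G\in\FC .
\]

\begin{pr}\label{ibp}
For $1<r<\infty$ the following are equivalent.\\
{\rm(a)} $\cL_0$ is defined in $L^r(\mu)$.\\
{\rm(b)} For every $\vp\in C_0^\infty(\R,\R^d)$ there is $\beta_\vp\in L^r(\mu)$ with
$\E[\partial_\vp G]=-\E[G\beta_\vp]$ for all $G\in\FC$.\\
{\rm(c)} $|a(w(0))|$ and $(\int_0^1|A(w(x))|^2dx)^{1/2}$ belong to $L^r(\mu)$.\\
In this case
\begin{equation}\label{L0}
\cL_0F=\frac12\sum_{i,j}\partial_i\partial_jf\,\la\vp_i,\vp_j\ra
+\frac12\sum_i\partial_if\,\beta_{\vp_i}.
\end{equation}
If moreover $U\in W^{1,1}_{\rm loc}$, then $\beta_\vp=\la w,\vp''\ra-\la\nabla U(w),\vp\ra$.
\end{pr}

Thus $\cL_0$ is the operator of \cite{AKR} in the setting of that paper. Let
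$E=L^2(\R,\R^d;e^{-|x|}dx)$, which has full $\mu$-measure by (\ref{incr}) below. Our main
results are the next two theorems.

\begin{tm}\label{main}
Assume {\bf(A1)} and {\bf(A2)}, and let $\cL_0$ be defined in $L^r(\mu)$, where
$1<r<\infty$. Suppose that $1\le p<r$, or that $d=1$ and $p=r$.\\
{\rm(1)} The closure of $(\cL_0,\FC)$ in $L^p(\mu)$ generates a $C_0$-semigroup of
contractions. In particular, $(\cL_0,\FC)$ is $L^p(\mu)$-unique.\\
{\rm(2)} Let $r\ge2$ and $1/p+1/q=1$, and let $f\in L^q(\mu)$ be a probability density.
There is exactly one law of a continuous $E$-valued process $X$ with the following
properties: $X_0$ has law $f\mu$; the laws of $X_t$ have $\mu$-densities bounded in
$L^q(\mu)$, locally uniformly in $t$; and $F(X_t)-\int_0^t\cL_0F(X_\tau)d\tau$ is a
martingale for every $F\in\FC$. It is the law of the diffusion associated with the closure
of $\cE$.
\end{tm}

\begin{tm}\label{crit}
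Assume {\bf(A1)} and {\bf(A2)}.\\
{\rm(1)} If $2\le r<\infty$ and $U\in L^r(\mu_0)$, then $\cL_0$ is defined in $L^r(\mu)$.
For $r=2$ the converse also holds.\\
{\rm(2)} If $2\le p<\infty$, $U\in W^{1,p}_{\rm loc}$ and $\nabla U\in L^p(\mu_0)$, then
$U\in L^{3p/2}(\mu_0)$.\\
{\rm(3)} Suppose that $C^{-1}Y-C\le U\le CY^C$ for a constant $C>0$ and a $C^1$-function
$Y\ge1$ with $|\nabla Y|=o(Y^{3/2})$ at infinity. Then $U\in L^r(\mu_0)$ for all $r<\infty$.
\end{tm}

Combining the two theorems gives:

\begin{co}
{\rm(1)} For $d=1$, $\cL_0$ is defined and essentially self-adjoint in $L^2(\mu)$ if and
only if $U\Omega\in L^2(\R)$.\\
{\rm(2)} For every $d$, $\cL_0$ is essentially self-adjoint if $U\in L^r(\mu_0)$ for some
$r>2$.\\
{\rm(3)} For every $d$ and $2\le p<\infty$, $\cL_0$ is $L^p(\mu)$-unique if
$U\in W^{1,p}_{\rm loc}$ and $\nabla U\in L^p(\mu_0)$.\\
{\rm(4)} In Examples {\rm\ref{ex1}--\ref{ex3}}, $\cL_0$ is $L^p(\mu)$-unique for all
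$1\le p<\infty$.
\end{co}

\begin{re}\label{open}
For $1<p<\infty$, the only case left undecided by Theorem {\rm\ref{main}} is that in which
$d\ge2$ and $\cL_0$ is defined in $L^p(\mu)$ but in no $L^r(\mu)$ with $r>p$. The
restriction enters only through the estimate {\rm(\ref{far})}. For $d\ge2$ a path can stay
far from the origin and wind around it so fast that all its local averages are small. We
have not been able to control such paths without a little extra integrability.
\end{re}

\section{Proof of the Main Results}
The letter $m$ denotes a finite exponent $\ge2$, and $O(\delta^\infty)$ a quantity which is
$O(\delta^n)$ for every $n$. We abbreviate Burkholder--Davis--Gundy to BDG.

Let $\cF_x$, $x\ge0$, be the augmented filtration generated by $\{w(y):|y|\le x\}$. For a
function $\vp$ put $\boldsymbol\vp(x)=(\vp(x),\vp(-x))$, and let $\mathbf A(x)$ be the block
diagonal matrix with blocks $A(w(x))$ and $A(w(-x))$. Given $w(0)$, the two halves of the
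path are independent copies of the diffusion. Hence
\[
\mathbf B_x=\mathbf w(x)-\mathbf w(0)-\int_0^x\big(a(w(y)),a(w(-y))\big)dy
\]
is a $2d$-dimensional $(\cF_x)$-Brownian motion. For smooth $\vp$ we define a continuous
local martingale by
\begin{equation}\label{betaT}
\beta^T_\vp=2a(w(0))\cdot\vp(0)-\int_0^T(\boldsymbol\vp'-\mathbf A\boldsymbol\vp)\cdot d\mathbf B,
\qquad T\ge0 .
\end{equation}
Subtracting the equations for $w$ and for its reversal on $[x,y]$ cancels the drift. So
$2(w(y)-w(x))$ is a difference of two Brownian increments, and
\begin{equation}\label{incr}
\|w(y)-w(x)\|_m\le C_m|y-x|^{1/2}.
\end{equation}

Next we fix notation in the finite volume $\Lambda=[-T,T]$. Let $\sH=L^2(\Lambda,\R^d)$, let
$\|w\|_\infty=\sup_\Lambda|w|$, and let $\sK=1-\Delta$ with Neumann boundary conditions. Let
$(e_k)_{k\ge0}$ be its orthonormal cosine basis, so that $\sK e_k=(1+\omega_k^2)e_k$ with
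$\omega_k=\frac{\pi}{2T}\lfloor k/d\rfloor$. We write $\partial_k=\partial_{e_k}$, and we call
a $C_b^\infty$-function of finitely many $\la w,e_k\ra$ {\it elementary}. Fix $s=3/4$, and
let $\sH^{\pm s}$ be the spaces with norms $|\vp|_{\pm s}=\|\sK^{\pm s/2}\vp\|_\sH$. Uniformly
in $T\ge2$,
\begin{equation}\label{sob}
\sum_k\frac{\|e_k\|_\infty^2}{(1+\omega_k^2)^s}\le C,\qquad
\|\vp\|_\infty\le C|\vp|_s,\qquad |\chi\vp|_{\pm s}\le C\|\chi\|_{C^1}|\vp|_{\pm s}.
\end{equation}
The last bound follows by interpolation between $L^2$ and $H^1$ and by duality. Let $\gamma$
be the centered Gaussian measure with covariance $\sK^{-1}$. It is proportional to
$e^{-\|w\|_\sH^2/2}\mathfrak m_\Lambda$, and is therefore equivalent to $\mu_\Lambda$.

\begin{lm}\label{drift}
Let $J\subset\Lambda$ be an interval. The map $W\mapsto\one_J\nabla W(w)$ extends by continuity
from $C_0^\infty(\R^d)$ to bounded Borel functions $W$ of compact support, and
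\begin{equation}\label{driftb}
\big\|\,|\one_J\nabla W(w)|_{-s}\big\|_{L^m(\mathfrak m_J)}\le C_m|J|^{1/2}\|W\|_{L^m(\R^d)},
\end{equation}
with $C_m$ independent of $T\ge2$. On the event $\{\sup_J|w|\le M\}$ the extension depends only
on the restriction of $W$ to $\{|z|\le M+1\}$.
\end{lm}
{\bf Proof:} For smooth $W$, the integral $\int_J\vp\cdot\nabla W(w)dx$ is the quadratic
covariation of $W(w)\vp$ and $w$. It thus equals the backward It\^o integral of $W(w)\vp$
against $w$ minus the forward one. The measure $\mathfrak m_J$ is invariant under reversal, and
its one-point marginals are Lebesgue measure. By the BDG and Minkowski inequalities, both
integrals have $L^m(\mathfrak m_J)$-norm at most $C_m\|W\|_{L^m}\|\vp\|_{L^2(J)}$. Take
$\vp=e_k$ and sum by means of (\ref{sob}) to get (\ref{driftb}). The last assertion follows by
mollifying $W$.\qed

Given $M\ge1$, choose $\zeta_M\in C_0^\infty(\R^d,[0,1])$ equal to $1$ on $\{|z|\le M+1\}$. Put
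$W=\zeta_M\,(U-|z|^2/2)$, $\Sigma=\zeta_MS$, and
\begin{align*}
\Phi(w)&=c_T+\Sigma(w(T))+\Sigma(w(-T))-\int_\Lambda W(w(x))dx,\\
\xi(w)&=\nabla\Sigma(w(T))\delta_T+\nabla\Sigma(w(-T))\delta_{-T}-\one_\Lambda\nabla W(w).
\end{align*}
By (\ref{gibbs}) we can choose the constant $c_T$ so that
\begin{equation}\label{agree}
\nu:=e^\Phi\gamma=\mu_\Lambda\quad\mbox{on }\{\|w\|_\infty\le M\}.
\end{equation}
Define $\Phi_n$ by mollifying $W$ and replacing $w(\pm T)$ by the averages of $w$ over the end
intervals of length $1/n$. Each $\Phi_n$ is Lipschitz on $\sH$, the $\Phi_n$ are uniformly
bounded, and by Lemma \ref{drift}
\begin{equation}\label{approx}
\Phi_n\to\Phi\ \mbox{ in }L^m(\gamma),\qquad D\Phi_n\to\xi\ \mbox{ in }L^m(\gamma;\sH^{-s})
\qquad\mbox{for all }m.
\end{equation}

\begin{lm}\label{loc}
For $\vp\in C^\infty(\Lambda,\R^d)$ put
$b_\vp=-\int_\Lambda\vp'\cdot dw-\la w,\vp\ra+\la\xi,\vp\ra$. Then
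$\int\partial_\vp G\,d\nu=-\int Gb_\vp\,d\nu$ for elementary $G$, and $b_\vp=\beta_\vp^T$ almost
everywhere on $\{\|w\|_\infty\le M\}$.
\end{lm}
{\bf Proof:} The first assertion follows from Gaussian integration by parts and (\ref{approx}).
Let $\Sigma_n$ be mollifications of $\Sigma$, and let
$U_n=\frac12(\Delta\Sigma_n+|\nabla\Sigma_n|^2)$. It\^o's formula for
$\vp\cdot\nabla\Sigma_n(w)$ gives
\begin{align*}
\int_0^T\vp\cdot\nabla U_n(w)dx={}&\big[\vp\cdot\nabla\Sigma_n(w)\big]_0^T
-\int_0^T\vp'\cdot\nabla\Sigma_n(w)dx\\
&-\int_0^T\nabla^2\Sigma_n(w)\vp\cdot\big(dw-\nabla\Sigma_n(w)dx\big).
\end{align*}
Now $\Sigma_n\to\Sigma$ in $C^1$ and in every $W^{2,m}$. By (\ref{ric}), $U_n$ converges in every
$L^m$ to a bounded function which equals $U$ on $\{|z|\le M+1\}$. Using Lemma \ref{drift}, we
obtain on $\{\|w\|_\infty\le M\}$
\begin{align*}
&-\int_0^T\vp'\cdot dw-\int_0^T\vp\cdot w\,dx-\la\one_{[0,T]}\nabla W(w),\vp\ra+a(w(T))\cdot\vp(T)\\
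&\qquad=a(w(0))\cdot\vp(0)-\int_0^T(\vp'-A(w)\vp)\cdot dB .
\end{align*}
Adding the reflected identity proves the second assertion.\qed

\noindent{\bf Proof of Proposition \ref{ibp}:} Clearly (b) implies (a) and (\ref{L0}). With
$\ell=\la w,\vp\ra$ we have
$\frac12\E[\partial_\vp G]=\cE(\sin\ell,G\cos\ell)-\cE(\cos\ell,G\sin\ell)$, so (a) implies (b).

By a monotone class argument, the identity in (b) is equivalent to
\begin{equation}\label{integ}
\E[G(w+\ve\vp)-G(w)]=-\int_0^\ve\E[G(w+t\vp)\beta_\vp]\,dt
\end{equation}
for all bounded measurable $G$ and all $\ve>0$. The same argument applies to $\nu$. Since $M$ is
arbitrary, Lemma \ref{loc} and (\ref{agree}) show that (\ref{integ}) always holds with
$\beta_\vp^T$ in place of $\beta_\vp$, provided $G$ is a function of $w|_\Lambda$ vanishing
outside a ball of $C(\Lambda,\R^d)$.

Assume (b). Compare the two identities for continuous $G$ of this kind, divide by $\ve$ and let
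$\ve\to0$. This gives $\beta^T_\vp=\E[\beta_\vp\,|\,w|_\Lambda]$ for all $T>0$. So (\ref{betaT})
is a martingale bounded in $L^r(\mu)$. Taking $\vp$ constant on $[-1,1]$, we get (c) from the
Doob and BDG inequalities.

Assume (c). By the BDG inequality and the invariance of $\mu$ under translations and reflection,
\begin{equation}\label{betab}
\|\beta^T_\vp\|_r\le C_T\|\vp\|_{C^1(\Lambda)}.
\end{equation}
Dominated convergence now removes the restriction on the support of $G$. Once $\Lambda$ contains
the support of $\vp$, the variable $\beta^T_\vp$ does not depend on $T$. So (b) holds with this
variable as $\beta_\vp$. If $U\in W^{1,1}_{\rm loc}$, then $\one_\Lambda\nabla W(w)$ is the
ordinary composition, and the last assertion follows from Lemma \ref{loc}.\qed

From now on the hypotheses of Theorem \ref{main} are in force, with $p>1$. Let $1/p+1/q=1$ and
$q_0=\min(q,2)$. We fix $h\in L^q(\mu)$ such that
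\begin{equation}\label{h}
\E[h\,(1-\cL_0)F]=0,\qquad F\in\FC,
\end{equation}
and our aim is to prove $h=0$. Let $h_x=\E[h|\cF_x]$. By the Kunita--Watanabe inequality,
$d[h,\mathbf B]_x=Z_x\,dx$ for an $\R^{2d}$-valued process $Z$ with
$\int_0^\infty|Z_x|^2dx\le C[h]_\infty$. The BDG inequality gives $[h]_\infty\in L^{q/2}(\mu)$.
Hence
\[
\int_n^{n+1}\|Z_x\|_{q_0}^{q_0}dx\le\E\Big[\Big(\int_n^\infty|Z_x|^2dx\Big)^{q_0/2}\Big]\to0
\qquad(n\to\infty).
\]
Call $T\ge2$ {\it regular} if it is a Lebesgue point of $x\mapsto Z_x\in L^{q_0}(\mu)$. Almost
every $T\ge2$ is regular, so
\begin{equation}\label{Zsmall}
\|Z_T\|_{q_0}\to0\quad\mbox{along a sequence of regular }T\to\infty .
\end{equation}
For a function $u$ on $\sH$ we write
\[
D_\partial u=(Du(T),Du(-T)),\qquad
\cL^Tu=\frac12\sum_k\big(\partial_k^2u+\beta^T_{e_k}\partial_ku\big).
\]

\begin{lm}\label{bdry}
If $T$ is regular and $u$ is elementary, then
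\begin{equation}\label{flux}
\E[h\,(u-\cL^Tu)]=\tfrac12\E[Z_T\cdot D_\partial u].
\end{equation}
\end{lm}
{\bf Proof:} Write $u=f(\la w,e_0\ra,\dots,\la w,e_n\ra)$, with pairings over $\Lambda$, and
extend the cosines $e_k$ to $\R$. Let $\theta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$
on $[1,\infty)$. Put $\theta_\delta(x)=\theta((|x|-T)/\delta)$ and
$\vp_k^\delta=\theta_\delta e_k$. We apply (\ref{h}) to $f((\la w,\vp_k^\delta\ra)_k)$ and let
$\delta\to0$. By (\ref{betaT}),
\[
\beta_{\vp_k^\delta}=\beta^T_{e_k}+\mathsf M_k^\delta
-\int_T^{T+\delta}\theta_\delta(\mathbf e_k'-\mathbf A\mathbf e_k)\cdot d\mathbf B,\qquad
\mathsf M_k^\delta=-\int_T^{T+\delta}\theta_\delta'\,\mathbf e_k\cdot d\mathbf B .
\]
The integral in the first formula tends to $0$ in $L^p(\mu)$, by Proposition \ref{ibp}(c). So the
terms not involving $\mathsf M_k^\delta$ converge to the left side of (\ref{flux}).

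Let $G_k^\delta=\partial_kf((\la w,\vp_l^\delta\ra)_l)$. Define $\tilde G_k^\delta$ in the same way,
with $w(x)$ replaced by $w(\pm T)$ for $\pm x>T$. This variable is bounded and $\cF_T$-measurable.
By (\ref{incr}), $\|G_k^\delta-\tilde G_k^\delta\|_m\le C\delta^{3/2}$, while
$\|\mathsf M_k^\delta\|_m\le C\delta^{-1/2}$. Therefore
\[
\E[hG_k^\delta\mathsf M_k^\delta]=\E[h\tilde G_k^\delta\mathsf M_k^\delta]+O(\delta)
=-\int_T^{T+\delta}\theta_\delta'(x)\,\E[\tilde G_k^\delta\,Z_x\cdot\mathbf e_k(x)]\,dx+O(\delta).
\]
As $T$ is regular, this tends to $\E[\partial_ku\,Z_T\cdot\mathbf e_k(T)]$. Summing over $k$
finishes the proof.\qed

We now construct test functions for (\ref{flux}). Let
$L=\frac12\sum_k(\partial_k^2-\la w,\sK e_k\ra\partial_k)$ be the Ornstein--Uhlenbeck operator,
$\cD_m$ its domain in $L^m(\gamma)$, and $\cD=L^\infty(\gamma)\cap\bigcap_m\cD_m$. Let
$\mathbb D$ be the domain of the closed form $\frac12\int\|Du\|_\sH^2d\gamma$. Since $\Phi$ is
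bounded, $\frac12\int\|Du\|_\sH^2d\nu$ is a Dirichlet form with the same domain. We denote its
generator by $L^\Phi$.

We shall use the following smoothing. Let $\phi$ be an even smooth probability density supported in
$[-1,1]$, and let $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$ for $0<\delta\le1/2$. Extending $w$ by
reflection at $\pm T$, put $\mathsf C_\delta w=e^{-\delta}\phi_\delta*w$. Then
$\mathsf C_\delta e_k=\kappa_ke_k$ with $\kappa_k=e^{-\delta}\hat\phi(\delta\omega_k)$. Define
\[
\Gamma_\delta u(w)=\int u\big(\mathsf C_\delta w+(1-\mathsf C_\delta^2)^{1/2}y\big)\gamma(dy).
\]
These symmetric Markov operators are diagonal on the Hermite polynomials. They commute with $L$ and
converge strongly to the identity in $L^m(\gamma)$ as $\delta\to0$. Shifting $w$ by $e_k$ amounts to
shifting $y$ by a vector whose Cameron--Martin norm is
\[
(1+\omega_k^2)^{1/2}|\kappa_k|(1-\kappa_k^2)^{-1/2}\le C_T\delta^{-9/2}(1+k)^{-3}.
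\]
Here we used $1-\kappa_k^2\ge\delta$ and $|\hat\phi(t)|\le C(1+|t|)^{-4}$. By the Cameron--Martin
formula, $\Gamma_\delta u\in C_b^\infty(\sH)$ for bounded $u$, and
\begin{equation}\label{smooth}
|\partial_k\Gamma_\delta u|+|\partial_k^2\Gamma_\delta u|
\le C_T\delta^{-9}(1+k)^{-3}(\Gamma_\delta u^2)^{1/2}.
\end{equation}
Conditioning $\Gamma_\delta u$ on finitely many modes shows that every bounded $u\in\cD_m$ is a limit,
in the graph norm, of elementary functions with the same bound.

For $T\ge2$ and $j\ge0$ put $\Lambda_j=\{x\in\Lambda:|x|\ge T-1+2^{-j-1}\}$. These sets increase and
lie in the two end intervals of length one. Choose smooth functions $\chi_j,\tilde\chi_j$ on $\Lambda$,
supported in $\Lambda_{j+1}$ and with $C^2$-norms at most $C4^j$, such that $\chi_j=1$ on $\Lambda_j$
and $\tilde\chi_j=1$ within distance $2^{-j-5}$ of the support of $\chi_j$. We switch off the
interaction on $\Lambda_{j+1}$ by setting
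\begin{gather*}
\Phi^j=c_T-\int_{\Lambda\setminus\Lambda_{j+1}}W(w)dx,\qquad \nu^j=e^{\Phi^j}\gamma,\\
\xi^j=-\one_{\Lambda\setminus\Lambda_{j+1}}\nabla W(w),\qquad L^ju=Lu+\tfrac12\la\xi^j,Du\ra .
\end{gather*}
Write $m'=9m/8$, so that $m<m'<8m/7$.

\begin{lm}\label{grad}
There is $C$, depending only on $m$ and $d$, such that the following hold for $u\in\cD_m$ with
$|u|\le1$.\\
{\rm(1)} $\|Du\|_{L^m(\gamma;\sH^s)}\le C(\|u\|_{L^m(\gamma)}+\|Lu\|_{L^m(\gamma)})$, and
\begin{equation}\label{gain}
\int|Du|_s^{m'}d\gamma\le C\Big(1+\int|Lu|^md\gamma\Big).
\end{equation}
{\rm(2)} If $u\in\cD$, $j\ge0$ and $y\ge C^{j+1}$, then
\begin{equation}\label{weak}
\nu^j\big(|\chi_jDu|_s>y\big)\le C^{j+1}y^{-8m/7}\int|L^ju|^md\nu^j .
\end{equation}
\end{lm}
{\bf Proof:} We first prove (\ref{weak}) for elementary $u$ and $W\in C_0^\infty(\R^d)$. The equation
$dX=\frac12(-\sK X+\xi^j(X))d\tau+d\mathcal W$ on $\sH$ is then a gradient system with a Lipschitz
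nonlinearity. It has a unique mild solution $X^w$ for each initial value $w$, and $\nu^j$ is invariant
for its semigroup $P_t$ (see \cite[Section 8.6]{DZ}).

Let $\vp$ be a finite combination of the $e_k$, let $0<t\le1$, and put $\mathsf G_\tau=e^{-\tau\sK/2}$.
Define $\vp_\tau=(1-\tau/t)\tilde\chi_j\mathsf G_\tau(\chi_j\vp)$ and
\[
\psi_\tau=(\partial_\tau+\tfrac12\sK)\vp_\tau
=-\frac1t\tilde\chi_j\mathsf G_\tau(\chi_j\vp)
-\Big(1-\frac\tau t\Big)\Big(\tilde\chi_j'\partial_x+\frac12\tilde\chi_j''\Big)\mathsf G_\tau(\chi_j\vp).
\]
For the first term we use
$\|\mathsf G_\tau(\chi_j\vp)\|_\sH\le C^{j+1}\tau^{-s/2}|\vp|_{-s}$. The second involves the kernel of
$\mathsf G_\tau$ only at pairs of points at distance at least $2^{-j-5}$. There the kernel and its
derivatives of order at most two are bounded by $C8^j$, by the method of images. All supports have
length at most $2$, so the second term has $\sH$-norm at most $C^{j+1}|\vp|_{-s}$. Thus
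\[
\int_0^t\|\psi_\tau\|_\sH^2d\tau\le K^2t^{-7/4}|\vp|_{-s}^2,\qquad K=C^{j+1}.
\]
Since $\vp_\tau$ is supported in $\Lambda_{j+1}$, adding it to $X$ does not change $\xi^j(X)$. Hence
$X^w_\tau+\ve\vp_\tau$ solves the equation with initial value $w+\ve\chi_j\vp$ and noise
$\mathcal W+\ve\int\psi\,d\tau$. At time $t$ it equals $X_t^w$. By Girsanov's theorem, for Borel $f$ of
linear growth, $P_tf(w+\ve\chi_j\vp)$ is the expectation of
\[
f(X_t^w)\exp\Big(-\ve\int_0^t\la\psi_\tau,d\mathcal W_\tau\ra
-\frac{\ve^2}2\int_0^t\|\psi_\tau\|_\sH^2d\tau\Big).
\]
Differentiation at $\ve=0$ gives
$|\partial_{\chi_j\vp}P_tf|\le Kt^{-7/8}|\vp|_{-s}(P_tf^2)^{1/2}$. By It\^o's formula,
$u=P_tu-\int_0^tP_\tau L^ju\,d\tau$. Taking the supremum over $\vp$, we find
\begin{equation}\label{point}
|\chi_jDu|_s\le Kt^{-7/8}(P_tu^2)^{1/2}+K\int_0^t\tau^{-7/8}(P_\tau|L^ju|^2)^{1/2}d\tau .
\end{equation}
The first term is at most $Kt^{-7/8}$. By invariance, the second has $L^m(\nu^j)$-norm at most
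$8Kt^{1/8}\|L^ju\|_{L^m(\nu^j)}$. For $y\ge2K$ choose $t=(2K/y)^{8/7}$. Chebyshev's inequality bounds
the left side of (\ref{weak}) by $(8t)^m\int|L^ju|^md\nu^j$, as claimed.

With no potential and no cutoffs, the same argument gives (\ref{point}) and (\ref{weak}) for $\gamma$,
$L$ and $Du$. Taking $t=1$ in (\ref{point}) yields the first bound in (1), and integrating (\ref{weak})
over $y$ yields (\ref{gain}). The first bound shows that convergence in the graph norm implies
convergence of the gradients in $L^m(\gamma;\sH^s)$. So (1), and (2) for smooth $W$, extend from
elementary functions to the stated classes. Finally we mollify a general $W$ and pass to the limit in
(\ref{weak}), using (1) and Lemma \ref{drift}.\qed

\begin{lm}\label{reg}
{\rm(1)} Every $u\in\cD$ lies in the domain of $L^\Phi$, and $L^\Phi u=Lu+\frac12\la\xi,Du\ra$. If
$|u|\le1$, then $\|Lu\|_{L^m(\gamma)}\le C(1+\|L^\Phi u\|_{L^m(\gamma)})$, where $C$ depends only on
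$m$, $d$ and the moments of $|\xi|_{-s}$ under $\gamma$.\\
{\rm(2)} If $u$ lies in the domain of $L^\Phi$, and $u$ and $L^\Phi u$ are bounded, then $u\in\cD$.
\end{lm}
{\bf Proof:} (1) The formula holds for $\Phi_n$ by the product rule, and for $\Phi$ by (\ref{approx}).
H\"older's inequality and (\ref{gain}) give
\[
\|Lu\|_{L^m(\gamma)}\le\|L^\Phi u\|_{L^m(\gamma)}+C(1+\|Lu\|_{L^m(\gamma)})^{8/9},
\]
which implies the bound.

(2) Let $f=(1-L^\Phi)u$. We may assume $|f|\le1$. Put $u_n=(1-L^{\Phi_n})^{-1}f$, so that $|u_n|\le1$.
Since $D\Phi_n$ is bounded in $\sH$, we have $u_n\in\cD_2$ and
$Lu_n=u_n-f-\frac12\la D\Phi_n,Du_n\ra$. By (\ref{gain}), $u_n\in\cD_m$ implies $u_n\in\cD_{m'}$.
Hence $u_n\in\cD$. Part (1), applied to $\Phi_n$, shows that $(u_n)$ is bounded in every $\cD_m$. By
(\ref{approx}) and Lemma \ref{grad}(1), a weak limit point $\tilde u\in\cD$ satisfies
$(1-L^\Phi)\tilde u=f$. Thus $u=\tilde u$.\qed

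The next lemma is the central step. Its constant $C_\ve$ does not depend on $T$.

\begin{lm}\label{test}
Let $F\in\FC$ with $|F|\le1$, let $m\ge4$ be even, and let $\ve>0$. There is $C_\ve$ with the following
property. For all large $T$ there are $M>4$ and $v\in\cD$ such that $|v|\le1$, the functions $v$, $Dv$
and $Lv$ vanish almost everywhere on $\{\|w\|_\infty>M-4\}$, and
\[
\|F-(v-L^\Phi v)\|_m\le\ve,\qquad\|D_\partial v\|_m\le C_\ve .
\]
\end{lm}
{\bf Proof:} We take $T\ge2$ so large that $F$ depends only on $w|_\Lambda$.

{\it Step 1: a differentiable majorant of the field.} For an interval $I$ of length one, let $\Pi_i$
replace a function by its averages over the dyadic subintervals of $I$ of length $2^{-i}$. Put
$d_i=\sup_I|\Pi_iw-\Pi_{i-1}w|$ and
\[
N_I=|\Pi_0w|+\sum_{i\ge1}\max(d_i,2^{-i/4}),\qquad\mbox{so that}\quad\sup_I|w|\le N_I .
\]
The function $d_i$ is $2^{i/2}$-Lipschitz on $\sH$. By (\ref{incr}), the event $\{d_i>2^{-i/4}\}$ has
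probability at most $C_n2^{-ni}$ for every $n$. The same is true under $\gamma$. Hence $N_I$ is almost
surely finite, $N_I\in\mathbb D$, and
\[
\|DN_I\|_\sH\le1+\sum_{i\ge1}2^{i/2}\one_{\{d_i>2^{-i/4}\}}.
\]
The right side has all moments under $\mu$, and they do not depend on $I$. Cover $\Lambda$ by at most
$2T+1$ unit intervals $I\subset\Lambda$, and set
\[
N=\frac1R\big(N_{[-T,-T+1]}+N_{[T-1,T]}\big)+\frac1{R_T}\sum_IN_I,\qquad M=2R_T+4,
\]
where $R\ge1$ and $R_T\ge\max(R,2T+1)$. The $\mu$-moments of $\|DN\|_\sH$ are bounded uniformly in $T$,
$R$ and $R_T$. Given $\ve_0\in(0,1)$, we first choose $R$, independently of $T$, and then $R_T$, so that
$\mu(N>1)\le\ve_0$. On $\{N\le2\}$ we have $\|w\|_\infty\le M-4$, and $|w|\le2R$ on both end intervals.
In particular, $\nu=\mu_\Lambda$ there.

{\it Step 2: killing.} Let $V(t)$ equal $0$ for $t\le1$, $\big(\frac{t-1}{2-t}\big)^4$ for $1<t<2$, and
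$\infty$ for $t\ge2$. On $(1,2)$ one has $V^{m-3}(V')^2\le C(1+V^{m-1/2})$. Put $V_n=\min(n,V(N))$ and
\[
v_n=(1+V_n-L^\Phi)^{-1}(F\one_{\{N\le1\}}).
\]
Then $|v_n|\le1$. We test this equation with $(V_nv_n)^{m-1}\in\mathbb D$. The source term disappears,
because $V_n=0$ on $\{N\le1\}$. Completing the square in $Dv_n$ gives
\begin{align*}
\int(V_nv_n)^md\nu&\le\frac{m-1}8\int V_n^{m-3}\|DV_n\|_\sH^2\,v_n^m\,d\nu\\
&\le C\int_{\{1<N<2\}}(1+V_n^{m-1/2})\,v_n^m\,\|DN\|_\sH^2\,d\nu .
\end{align*}
By Young's inequality and Step 1,
\begin{equation}\label{sep}
\int(V_nv_n)^md\nu\le C_m\E\big[(1+\|DN\|_\sH^{4m})\one_{\{N>1\}}\big]\le C_m'\,\ve_0^{1/2}.
\end{equation}
This holds for every even exponent $\ge4$. So by Lemma \ref{reg} the $v_n$ belong to $\cD$ and are
bounded in every $\cD_m$. Along a subsequence, $v_n$ and $V_nv_n$ converge weakly to some $v\in\cD$ and
$g$, with
\[
|v|\le1,\qquad v-L^\Phi v=F\one_{\{N\le1\}}-g,\qquad\int g^md\nu\le C_m'\ve_0^{1/2}.
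\]
Since $V_n=n$ on $\{N\ge2\}$, (\ref{sep}) shows that $v=0$ there. Consequently $Dv=0$ almost everywhere
on $\{N>2\}$. Testing with $G\min(1,(N-2)^+)$, for elementary $G$, shows that $Lv=0$ there as well.
Thus $g=0$ on $\{N>2\}$, and $\|g\|_m=\|g\|_{L^m(\nu)}$. Choosing $\ve_0$ small in terms of $\ve$ and $m$,
we obtain $\|F-(v-L^\Phi v)\|_m\le\ve$. We may assume $\ve\le1$, so $\|L^\Phi v\|_m\le3$.

{\it Step 3: the gradient near the endpoints.} In this step $C$ depends on $R$, $m$, $d$ and $U$, but
not on $T$, $R_T$ or $j$. The differences $\Phi-\Phi^j$ and $\xi-\xi^j$ involve only the values of $w$ on
$\Lambda_{j+1}$. On $\{N\le2\}$ these are bounded by $2R$, so that
\[
C^{-1}\mu_\Lambda\le\nu^j\le C\mu_\Lambda\quad\mbox{on }\{N\le2\}.
\]
On the same set, Lemma \ref{drift} allows us to replace $\zeta_M$ by $\zeta_{2R}$ in $\xi-\xi^j$. For an
interval $J$ of length at most one, (\ref{gibbs}) gives $\mu_J\le C\mathfrak m_J$ on
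$\{\sup_J|w|\le2R\}$. Hence (\ref{driftb}) and (\ref{sob}) yield
\[
\big\|\one_{\{N\le2\}}|\xi-\xi^j|_{-s}\big\|_{9m}\le C .
\]
Put $\alpha_j=1+\E|\chi_jDv|_s^{m'}$. Since $\xi-\xi^j$ is supported in $\Lambda_{j+1}$, where
$\chi_{j+1}=1$, we have
\[
L^jv=L^\Phi v-\tfrac12\la\xi-\xi^j,\chi_{j+1}Dv\ra .
\]
H\"older's inequality then gives $\E|L^jv|^m\le C\alpha_{j+1}^{8/9}$. Both $Dv$ and $L^jv$ vanish outside
$\{N\le2\}$. We may therefore replace $\nu^j$ by $\mu$ on both sides of (\ref{weak}), at the cost of a
constant. Integration over $y$ gives
\[
\alpha_j\le C^{j+1}\alpha_{j+1}^{8/9},\qquad j\ge0 .
\]
Because $v\in\cD$, (\ref{sob}) and Lemma \ref{grad}(1) show that $\log\alpha_j=O(j)$ for fixed $T$.
Iterating, we get $\log\alpha_0\le\sum_{j\ge0}(j+1)(8/9)^j\log C$. Finally,
$|D_\partial v|\le C|\chi_0Dv|_s$ by (\ref{sob}).\qed

It remains to show that $v$ may be inserted in (\ref{flux}).

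\begin{lm}\label{ext}
Let $T$ be regular and let $v$, $M$ be as in Lemma {\rm\ref{test}}. Then
$\E[h\,(v-L^\Phi v)]=\frac12\E[Z_T\cdot D_\partial v]$.
\end{lm}
{\bf Proof:} Constants may now depend on $T$ and $M$. Put $v_\delta=\Gamma_\delta v$. Apply Lemma
\ref{bdry} to $v_\delta$ composed with the projection onto the first $n$ modes, and let $n\to\infty$. By
(\ref{betab}), (\ref{smooth}) and dominated convergence, (\ref{flux}) holds for $u=v_\delta$. We now let
$\delta\to0$.

On $\{\|w\|_\infty\le M\}$ we have $\mu_\Lambda\le C\gamma$, and
$\cL^Tv_\delta=Lv_\delta+\frac12\la\xi,Dv_\delta\ra$ by Lemma \ref{loc}. Moreover $v_\delta\to v$ in every
$\cD_m$, so $Dv_\delta\to Dv$ in every $L^m(\gamma;\sH^s)$. The contributions of this set to (\ref{flux})
thus converge to the two sides of the desired identity.

We show that the contributions of $\{\|w\|_\infty>M\}$ tend to zero. Under $\gamma(dy)$, the Gaussian field
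$Y=(1-\mathsf C_\delta^2)^{1/2}y$ has pointwise variance at most $C\delta$, because
$1-\kappa_k^2\le C\min(1,\delta+\delta^2\omega_k^2)$. Its increments have variance at most $C|x-x'|$, and
hence at most $C\delta^{1/2}|x-x'|^{1/2}$. By Kolmogorov's criterion, $\|Y\|_\infty>1$ has probability
$O(\delta^\infty)$. Since $v$ vanishes on $\{\|w\|_\infty>M-4\}$, it follows for small $\delta$ that
\[
(\Gamma_\delta v^2)^{1/2}\le\one_{Q_\delta}+O(\delta^\infty)\quad\mbox{on }\{\|w\|_\infty>M\},
\]
where $Q_\delta=\{\|w\|_\infty>M,\ \|\phi_\delta*w\|_\infty\le M-2\}$. By (\ref{incr}) and Kolmogorov's
criterion, $\mu(Q_\delta)=O(\delta^\infty)$. In view of (\ref{smooth}) and (\ref{betab}), it now suffices to
prove that, uniformly in $k$,
\begin{equation}\label{far}
\|\beta^T_{e_k}\one_{Q_\delta}\|_p\le(1+k)\,O(\delta^\infty).
\end{equation}
If $p<r$, this follows from (\ref{betab}) and H\"older's inequality.

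Let $d=1$ and $p=r$. By reflection it is enough to treat the part of $Q_\delta$ on which $|w|>M$ somewhere
in $[0,T]$. On $Q_\delta$, every subinterval of $\Lambda$ of length $2\delta$ contains a point where
$|w|\le M-2$, by the mean value theorem. So for some integer $0\le j\le T/\delta$, the interval
$[j\delta,(j+3)\delta]\cap[0,T]$ contains points of both kinds. Let $\sigma$ be the first time
$\ge j\delta$ at which $|w|=M-1$. Let $\sigma'$ be the first subsequent time at which $|w|\in\{M-2,M\}$.
Then the event
\[
Q^j=\{\sigma'\le T,\ \sigma'-\sigma\le3\delta\}
\]
occurs. Let $\mathcal P_x$ be the filtration generated by $\{w(y):y\le x\}$. The drift $a$ is bounded on
$[-M,M]$, so $\mu(Q^j|\mathcal P_\sigma)\le Ce^{-c/\delta}$. Write $\beta^T_{e_k}=Y_0+\mathsf M_T$, where
$Y_0$ is $\mathcal P_0$-measurable and $\mathsf M_x=-\int_0^x(e_k'-A(w)e_k)dB$. On $Q^j$,
\[
\beta^T_{e_k}=(Y_0+\mathsf M_{\sigma\wedge T})+(\mathsf M_{\sigma'\wedge T}-\mathsf M_{\sigma\wedge T})
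+(\mathsf M_T-\mathsf M_{\sigma'\wedge T}).
\]
The first term is $\mathcal P_\sigma$-measurable and has $L^p$-norm at most $C(1+k)$. The second has
$L^{2p}$-norm at most $C(1+k)$, since $A=2U-a^2$ is locally bounded when $d=1$. By the BDG inequality and
the strong Markov property, the $p$-th moment of the third, given $\mathcal P_{\sigma'}$, is at most
\[
C(1+k)^p\max_{|z|\in\{M-2,M\}}\E_z\Big[\Big(\int_0^T(1+A(w(x))^2)dx\Big)^{p/2}\Big],
\]
where $\E_z$ refers to the diffusion started at $z$. These four expectations are finite by Proposition
\ref{ibp}(c), because the stationary diffusion hits each $z$ during $[0,1]$ with positive probability. As
$Q^j\in\mathcal P_{\sigma'}$, the three bounds together give
$\E[|\beta^T_{e_k}|^p\one_{Q^j}]\le C(1+k)^pe^{-c/(2\delta)}$. Summing over $j$ proves (\ref{far}).\qed

\noindent{\bf Proof of Theorem \ref{main}:} (1) Let $p>1$ and let $h$ satisfy (\ref{h}). Take $F\in\FC$
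with $|F|\le1$, an even $m\ge\max(p,4)$, and $\ve>0$. For all large regular $T$, Lemmas \ref{test} and
\ref{ext} give
\[
|\E[hF]|\le\ve\|h\|_q+C_\ve\|Z_T\|_{q_0}.
\]
Let $T\to\infty$ along the sequence in (\ref{Zsmall}), and then let $\ve\to0$. We get $\E[hF]=0$, and so
$h=0$. Thus $(1-\cL_0)\FC$ is dense in $L^p(\mu)$. Density in $L^1(\mu)$ follows from density in any
$L^p(\mu)$ with $1<p<r$.

For smooth nondecreasing $\psi$ we have $\E[\psi(F)\cL_0F]=-\cE(F,\psi(F))\le0$. Approximating
$|t|^{p-1}{\rm sgn}\,t$ by such functions shows that $\cL_0$ is dissipative in $L^p(\mu)$. By the
Lumer--Phillips theorem its closure $\overline\cL$ generates a contraction semigroup $(T_t)$. A generator
has no proper extension which is a generator, so this semigroup is the only one.

(2) As $r\ge2$, the form $\cE$ is closable. Its closure is a local quasi-regular Dirichlet form on $E$,
and so is associated with a conservative diffusion \cite{AR,MR}. The $L^p$-generator of this diffusion
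extends $\cL_0$, so its semigroup is $(T_t)$. This semigroup is symmetric and Markovian. Hence the
diffusion started from $f\mu$ has the three required properties.

Conversely, let $X$ have these properties, and write $\mathbf E$ for its expectation. Let $Y$ be a bounded
function of $(X_\tau)_{\tau\le t_0}$. For $t\ge t_0$, the functionals $\ell_t(u)=\mathbf E[Yu(X_t)]$ are
bounded on $L^p(\mu)$, locally uniformly in $t$. The identity
$\ell_t(u)=\ell_{t_0}(u)+\int_{t_0}^t\ell_\tau(\overline\cL u)d\tau$ holds on $\FC$, and by (1) it holds on
the whole domain of $\overline\cL$. For $u$ in this domain, $t\mapsto\ell_t(T_{t_1-t}u)$ therefore has
derivative zero on $[t_0,t_1]$. So $\mathbf E[Yu(X_{t_1})]=\mathbf E[Y(T_{t_1-t_0}u)(X_{t_0})]$, and by
density this holds for all $u\in L^p(\mu)$. This determines the finite dimensional distributions of $X$.\qed

\section{Some Inequalities for the Ground State}
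In this section we prove Theorem \ref{crit}. All integrals are taken with respect to $\mu_0$. Put
${\rm div}_0X={\rm div}X+2a\cdot X$, so that $\int{\rm div}_0X=0$ for compactly supported vector fields
$X\in W^{1,1}$. Let $\zeta\in C_0^\infty(\R^d,[0,1])$ satisfy $|\nabla\zeta|\le1$. The constants below do
not depend on $\zeta$, and at the end of each argument we let $\zeta\nearrow1$.

\medskip
\noindent{\bf Proof of Theorem \ref{crit}:} (1) If $S$ is smooth, (\ref{ric}) gives
${\rm div}_0(Aa)=|A|^2+2a\cdot\nabla U$. Hence, for a compactly supported $\eta$ belonging to every
$W^{1,m}$,
\[
\int\big(\eta|A|^2+\nabla\eta\cdot Aa\big)=2\int U\,{\rm div}_0(\eta a).
\]
This identity extends to our $S$ by approximation in $W^{2,m}_{\rm loc}$, with $U$ and $\mu_0$ defined from
the approximants. Take $\eta=\zeta^{2r}(1+|a|^2)^{r-2}$, and put $\rho=\zeta(1+|a|^2)^{1/2}$. The part of
$\nabla\eta\cdot Aa$ in which the derivative falls on $a$ is a nonnegative multiple of $|Aa|^2$. Since
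$|a|^2\le C(|U|+|A|)$ by (\ref{ric}), we obtain
\[
\int\eta|A|^2\le C\int\big(\eta|U|+\eta^{1/2}\rho^{r-1}\big)(|A|+|U|).
\]
It follows that $\int\eta|A|^2\le C\int(\eta U^2+\rho^{2r-2})$. Using (\ref{ric}) once more, and
$\eta\le\rho^{2r-4}$, we get
\[
\int\rho^{2r}\le C\int\eta(1+U^2+|A|^2)\le C\int\big(\rho^{2r-4}(1+U^2)+\rho^{2r-2}\big).
\]
Young's inequality gives $\int\rho^{2r}\le C(1+\int|U|^r)$, so $|a|^2\in L^r(\mu_0)$. The function
$g=\Omega^{2/r}\in L^r(dz)$ satisfies
\[
\nabla^2g=\frac2r\,g\Big(A+\frac2r\,a\otimes a\Big).
\]
By (\ref{ric}), $\Delta g\in L^r(dz)$. The Calder\'on--Zygmund inequality gives $\nabla^2g\in L^r(dz)$, and
hence $A\in L^r(\mu_0)$. Condition (c) of Proposition \ref{ibp} follows by Jensen's inequality.

Conversely, for $r=2$ condition (c) gives $A\in L^2(\mu_0)$. From $\int{\rm div}_0(\zeta^4|a|^2a)=0$ we get
\[
2\int\zeta^4|a|^4\le C\int\zeta^4|a|^2|A|+4\int\zeta^3|a|^3 .
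\]
So $|a|^2\in L^2(\mu_0)$, and $U\in L^2(\mu_0)$ by (\ref{ric}).

(2) and (3). For bounded $f\in W^{1,2}$ of compact support, $\int{\rm div}_0(f^2a)=0$ and (\ref{ric}) give
$\int(2U+|a|^2)f^2=-2\int f\,a\cdot\nabla f$. Therefore $2\int Uf^2\le\int|\nabla f|^2$. In case (2) let
$Y=U+1-\inf U$, and in case (3) let $Y$ be the given function. In both cases
$\int Yf^2\le C\int(|\nabla f|^2+f^2)$. Take $f=\zeta^{2k+1}Y^k$ with $k\ge1$, and write $\rho=\zeta^2Y$.
Then
\[
\int\rho^{2k+1}\le C_k\int\rho^{2k}+C_k\int\rho^{2k-2}\zeta^6|\nabla Y|^2 .
\]
In case (2) choose $2k+1=3p/2$. Young's inequality gives $\int\rho^{3p/2}\le C(1+\int|\nabla U|^p)$. In
case (3) we have $\zeta^6|\nabla Y|^2\le\ve\rho^3+C_\ve$ for every $\ve>0$, so $\int\rho^{2k+1}$ is bounded
for every $k$. Thus $Y$, and with it $U$, has all moments.\qed

\end{document}
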